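\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lc}{\lesssim}

\begin{document}
\title[Optimal majorants for truncated singular integrals]{Optimal majorants for noncommutative maximal singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 46L52; Secondary 42B20, 46L53}
\keywords{Maximal singular integral, H\"ormander condition, Cotlar inequality, singular values, almost uniform convergence}

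\begin{abstract}
Let $T$ be an $L_2$-bounded singular integral whose kernel satisfies the H\"ormander condition in both variables, and let $f$ be an operator-valued function. We construct one operator that dominates all the truncations $T_\ep f$ and has singular values $O(w)$, whenever $w$ satisfies Calder\'on's classical condition and a condition of Muckenhoupt type relative to $f$. Both conditions are necessary for the Hilbert transform. For $L_1$ data, the admissible $w$ are exactly those with $\int_0^\infty dt/(t^2w(t))<\infty$. This strengthens the weak type $(1,1)$ estimate of Hong, Lai and Xu.

We also prove a one-sided weak type $(2,2)$ inequality. It yields almost uniform convergence of principal values in $L_p$ for $2\le p<\infty$, and we show that this convergence fails for $1\le p<2$.
\end{abstract}

\maketitle

\section{Introduction and main results}

Semi-commutative harmonic analysis studies the classical operators of $\R^d$ on functions with values in a von Neumann algebra. Its basic endpoint results are Mei's Hardy--Littlewood maximal inequality \cite{M} and Parcet's weak type $(1,1)$ inequality for singular integrals \cite{P}. A family of operators usually has no supremum, so maximal inequalities have to be expressed through a substitute. Two substitutes are in use.

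Let $\M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$, and let $\N=L_\infty(\R^d)\overline\otimes\M$ carry the trace $\varphi=\int\otimes\tau$. We call a positive measurable operator $a$ a \emph{majorant} of a family $(x_\ep)$ if $x_\ep=a^{1/2}u_\ep a^{1/2}$ with contractions $u_\ep$. For selfadjoint $x_\ep$ this means that $-a\le x_\ep\le a$. A family of maps $(T_\ep)$ is of strong type $(p,p)$ if $(T_\ep f)$ always has a majorant with $\|a\|_p\le C\|f\|_p$. At $p=1$ one asks for much less. The family is of weak type $(1,1)$ if for each $f\in L_1(\N)$ and $\lambda>0$ some projection $e$ satisfies
\begin{equation}\label{weak}
\sup_\ep\|e(T_\ep f)e\|_\infty\le\lambda\quad\text{and}\quad\varphi(e^\perp)\le C\lambda^{-1}\|f\|_1 .
\end{equation}

Hong, Lai and Xu \cite[Theorem 1.1]{HLX} proved \eqref{weak} for truncated singular integrals. They assumed a pointwise size bound, an $L_2$-integral regularity condition in the second variable of the kernel, and a maximal strong type $(p_0,p_0)$ inequality. The last assumption was verified for Lipschitz kernels in \cite{HLX,HLRX}. Kernels with certain $L_1$-integral conditions were studied in \cite{LX}. Hong, Wang, Wang and Xu \cite{HWWX} reached the H\"ormander condition for convolution kernels, keeping the other two assumptions, and Cao and Li \cite{CL} treated rough homogeneous kernels.

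The endpoint conclusion in these papers is of the form \eqref{weak}, which says little about majorants. Write $\mu_t(\cdot)$ for the singular value function. In the matrix algebra $M_N$, $N\ge3$, with normalized trace, consider $x_\eta=N(\xi\eta^*+\eta\xi^*)$, where $\xi$ is a fixed unit vector and $\eta$ runs over the unit vectors orthogonal to it. This family obeys the bounds in \eqref{weak} with $C\|f\|_1=1$. But any majorant has $\langle a\xi,\xi\rangle\langle a\eta,\eta\rangle\ge N^2$, and hence $\mu_{1/(2N)}(a)\mu_{1/2}(a)\ge N^2$. So \eqref{weak} by itself cannot give a bound better than $t^{-2}$ near $0$, whereas the classical bound is $t^{-1}$. For positive maps, interpolation provides good majorants \cite{JX,D,CR}, but it fails without positivity \cite{CR}. The purpose of this paper is to find the exact size of the majorants of truncated singular integrals.

\medskip

By a \emph{Calder\'on--Zygmund operator} (CZO) we mean a contraction $T$ on $L_2(\R^d)$ with a Borel kernel $k$, locally integrable off the diagonal, such that $Tf(x)=\int k(x,y)f(y)\,dy$ a.e. off the support of any bounded compactly supported $f$, and such that the H\"ormander condition holds:
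\begin{equation}\label{hor}
\int_{|x-y|\ge2|y-z|}\big(|k(x,y)-k(x,z)|+|k(y,x)-k(z,x)|\big)\,dx\le1,\qquad y,z\in\R^d.
\end{equation}
The constants $1$ are a normalization. We assume no size condition, no convolution structure and no maximal inequality. For $f\in L_1(\N)$ the truncations
$$T_\ep f(x)=\int_{|x-y|>\ep}k(x,y)f(y)\,dy$$
converge absolutely for a.e. $x$ (see Section \ref{sec:kernel}). Put
$$K_f(t)=\int_0^t\mu_s(f)\,ds,\qquad S_f(t)=\int_t^\infty K_f(s)\frac{ds}{s^2}=\frac{K_f(t)}t+\int_t^\infty\mu_s(f)\frac{ds}s .$$
Thus $S_f$ is the Calder\'on operator \cite{Cal} applied to $\mu(f)$. The norm $S_f(1)$ defines the Lorentz space $\Lambda_{\log}(\N)$, which contains $L_p(\N)$ for $1\le p<\infty$. We shall see that $T_\ep$ extends uniquely to $\Lambda_{\log}(\N)$ by continuity in measure. Our main result is the following.

\begin{thm}\label{main}
Let $T$ be a CZO and $f\in\Lambda_{\log}(\N)$. Let $w:(0,\infty)\to(0,\infty)$ be nonincreasing, and suppose that for all $t>0$
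\begin{align}
S_f(t)&\le w(t),\label{C1}\\
K_f(t)\int_t^\infty\frac{ds}{s^2w(s)}&\le1.\label{C2}
\end{align}
Then $(T_\ep f)_{\ep>0}$ has a majorant $a$ with $\mu_t(a)\le C_d\,w(t)$ for all $t>0$.
\end{thm}

Condition \eqref{C1} is the one familiar from the scalar theory; see \cite{JSWZ} for its role in noncommutative martingale inequalities. Condition \eqref{C2} has the form of Muckenhoupt's condition for the Hardy inequality \cite{Mu}, and it is the exact cost of noncommutativity. Indeed, let $H_\ep$ be the truncated Hilbert transform. For a nonincreasing function $m\ge0$ on $(0,\infty)$, define $K_m$ and $S_m$ as above, with $m$ in place of $\mu(f)$.

\begin{thm}\label{nec}
Let $d=1$, $\M=B(\ell_2)$, and let $m\ge0$ and $w>0$ be nonincreasing. Suppose that for every $f\in L_1(\N)\cap\N$ with $\mu(f)\le m$, the family $(H_\ep f)_{\ep>0}$ has a majorant with $\mu(a)\le w$. Then for all $t>0$
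$$S_m(t)\le2\pi w(t)\quad\text{and}\quad K_m(t)\int_t^\infty\frac{ds}{s^2w(s)}\le66 .$$
\end{thm}

At the endpoint, these theorems give the optimal form of the weak type inequality.

\begin{cor}\label{L1}
Let $w:(0,\infty)\to(0,\infty)$ be nonincreasing, and put $I(w)=\int_0^\infty\frac{dt}{t^2w(t)}$.
\begin{itemize}
\item[(i)] If $I(w)<\infty$, then for every CZO $T$ and $f\in L_1(\N)$ the family $(T_\ep f)_{\ep>0}$ has a majorant with $\mu(a)\le C_dI(w)\|f\|_1w$. In particular, \eqref{weak} holds.
\item[(ii)] If $I(w)=\infty$, no bound $\mu(a)\le C\|f\|_1w$ holds for the Hilbert transform with $\M=B(\ell_2)$.
\end{itemize}
\end{cor}

For example, the rate $t^{-1}\log^\gamma(1/t)$ as $t\to0$ can be achieved if and only if $\gamma>1$. When $\tau$ is finite, there is therefore a majorant which is locally in $L_p$ for all $p<1$, as in Kolmogorov's inequality. To our knowledge, Theorem \ref{main} and Corollary \ref{L1} are new even for the Hilbert transform.

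The convergence of principal values proved in \cite{HLX,HLRX} is bilaterally almost uniform. The last remark of \cite{HLX} leaves open whether it can be made almost uniform. Recall that $x_\ep\to x$ \emph{almost uniformly} (a.u.) if there are projections $e$, with $\varphi(e^\perp)$ arbitrarily small, such that $\|(x_\ep-x)e\|_\infty\to0$. We answer this question for every $1\le p<\infty$.

\begin{thm}\label{au}
Let $T$ be a CZO.
\begin{itemize}
\item[(i)] For $f\in L_2(\N)$ and $\lambda>0$ there is a projection $e$ with
$$\sup_{\ep>0}\|(T_\ep f)e\|_\infty\le\lambda\quad\text{and}\quad\varphi(e^\perp)\le C_d\lambda^{-2}\|f\|_2^2 .$$
For $2<p<\infty$ and $f\in L_p(\N)$, we have $T_\ep f=u_\ep a$ with contractions $u_\ep$ and $\|a\|_p\le C_{d,p}\|f\|_p$.
\item[(ii)] Let $\ep\to0$, either continuously or along a sequence, and suppose that $T_\ep\psi$ converges a.e. for all scalar $\psi\in C_c^\infty(\R^d)$. Then $T_\ep f$ converges a.u. for all $f\in L_p(\N)$, $2\le p<\infty$.
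\item[(iii)] Let $d=1$ and let $\M$ be the hyperfinite $\mathrm{II}_1$ factor. There is $f\in\bigcap_{1\le p<2}L_p(\N)$ such that, for every nonzero projection $e\in\N$,
$$\limsup_{\ep,\ep'\to0}\|(H_\ep f-H_{\ep'}f)e\|_\infty=\infty .$$
\end{itemize}
\end{thm}

Here is an outline of the proof of Theorem \ref{main}. Cotlar's classical argument gives $|T_\ep f|^2\le C\,\Pi_j(|Tf|^2+|f|^2)$ for a sequence of positive maps $\Pi_j$. For Lipschitz kernels the $\Pi_j$ are controlled by ball averages. Under \eqref{hor} they involve the kernels $|k(x,y)-k(x',y)|$, and the main difficulty is to prove that $(\Pi_j)$ is still of weak type $(1,1)$. For this, the contribution of the bad part must be bounded in the operator order by $F(x)+F(x')$, with one integrable function $F$. We obtain such a bound by cutting the kernel into level sets. Then we decompose $f$ at all dyadic heights and use $(\Pi_j)$ to control a square function formed from all these decompositions. This replaces the interpolation theorem that is missing for non-positive maps.

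Section 2 contains preliminaries. Theorem \ref{main} is proved in Sections 3--5. Section 6 proves Theorem \ref{nec} and Corollary \ref{L1}, and Section 7 proves Theorem \ref{au}.

\textbf{Notation:} $X\lc Y$ means $X\le CY$, for numbers or operators, with $C$ depending only on $d$. We abbreviate $-a\le x\le a$ to $\pm x\le a$. Inequalities between locally integrable functions are understood after multiplication by the central projection $\chi_B$, for every ball $B$.

\section{Preliminaries}

\subsection{Singular values and maximal inequalities}
We use the standard properties of $\mu_t(x)=\inf\{\|xe\|_\infty:\varphi(e^\perp)\le t\}$ from \cite{FK}. In particular $\mu_{s+t}(x+y)\le\mu_s(x)+\mu_t(y)$, each $x\mapsto K_x(t)$ is a norm, and $\mu_t$ is lower semicontinuous for convergence in measure.

An operator $a$ is a majorant of $(x_\ep)$ if and only if all the matrices $\left(\begin{smallmatrix}a&x_\ep\\x_\ep^*&a\end{smallmatrix}\right)$ are positive. Hence majorants can be added and compressed, and they pass to limits in measure. Moreover $\mu_{2t}(x_\ep)\le\mu_t(a)$. For scalar $\rho$ and operator-valued $\xi,\eta$ we have the Cauchy--Schwarz inequalities (see \cite[Chapter 1]{M})
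\begin{equation}\label{CS}
\Big|\int\rho\,\xi\Big|^2\le\int|\rho|\int|\rho|\,|\xi|^2,\qquad
\Big\|\int\xi^*\eta\Big\|_2^2\le\Big\|\int|\xi|^2\Big\|_1\Big\|\int|\eta|^2\Big\|_\infty .
\end{equation}

Let $M_rh(x)$ be the mean of $h$ over the ball $B(x,r)$. By Mei's theorem \cite{M}, $(M_r)_{r>0}$ is of weak type $(1,1)$ and of strong type $(2,2)$. In Section 7 we also use \cite[Theorem 3.1]{JX}: a sequence of positive linear maps which is of weak type $(1,1)$ and uniformly bounded on $\N$ is of strong type $(r,r)$ for $1<r<\infty$.

\subsection{Two reductions on the kernel}\label{sec:kernel}
We follow \cite[Section 3]{HLX}. First, $T$ is a linear combination of two CZOs that preserve real functions, with kernels $\operatorname{Re}k$ and $\operatorname{Im}k$. So we assume that $T$ and $k$ are real.

Second, fix a smooth $\phi\ge0$ supported in $\{1/2\le|x|\le2\}$ with $\sum_{i\in\Z}\phi(2^ix)=1$ for $x\neq0$, and put $k_i(x,y)=k(x,y)\phi(2^i(x-y))$.

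\begin{lem}\label{kernel}
For $i,n\in\Z$ and $|y-z|\le\sqrt d\,2^{-n}$,
$$\int|k_i(x,y)|\,dx\lc1,\qquad\sum_{i\le n}\int|k_i(x,y)-k_i(x,z)|\,dx\lc1 .$$
The same holds with the two variables of $k_i$ interchanged.
\end{lem}

\begin{proof}
Let $B=B(y,r/2)$. By \eqref{hor}, the function $k(\cdot,y)-T\chi_B/|B|$ has $L_1$-norm at most $1$ on $\{|x-y|\ge r\}$. Since $\|T\chi_B\|_2\le|B|^{1/2}$, we get $\int_{r\le|x-y|\le2r}|k(x,y)|\,dx\lc1$. This gives the first estimate. It also takes care of the boundedly many $i\le n$ with $2^{-i}<8|y-z|$. For the other $i$, bound $|k_i(x,y)-k_i(x,z)|$ by
$$|k(x,y)-k(x,z)|\,\phi(2^i(x-y))+C2^i|y-z|\,|k(x,z)|\,\chi_{\{2^{-i-2}\le|x-z|\le2^{-i+2}\}},$$
then integrate and sum. The last assertion follows because the transpose of $T$ is a CZO.
\end{proof}

In particular, $\sup_y\int_B\sum_{i\le j}|k_i(x,y)|\,dx<\infty$ for each ball $B$ and each $j$. So $T_\ep$ is continuous from $L_1(\N)$ to the locally integrable $L_1(\M)$-valued functions.

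\subsection{Noncommutative Calder\'on--Zygmund decomposition}\label{sec:CZ}
Let $\mathcal F_n$ be the $\sigma$-algebra generated by the dyadic cubes of side $2^{-n}$. Write $\mathsf E_n$ for its conditional expectation and $Q_{y,n}$ for the cube of that side containing $y$. Let $\D_+$ be the set of finite sums of terms $\chi_Q\otimes m$, where $Q$ is dyadic and $m\in\M_+$ has support of finite trace. It is dense in the positive cones of $L_1(\N)$ and of $L_1(\N)\cap L_2(\N)$.

Fix $f\in\D_+$ and $\lambda>0$, and let $f_n=\mathsf E_nf$. Cuculescu's projections \cite{Cuc} are defined by $q_n=1$ for $n$ near $-\infty$ and
$$p_n=\chi_{(\lambda,\infty)}(q_{n-1}f_nq_{n-1}),\qquad q_n=q_{n-1}-p_n .$$
They are $\mathcal F_n$-measurable. Let $p_Q$ be the value of $p_n$ on a cube $Q$ of side $2^{-n}$; only finitely many $p_Q$ are nonzero. Put $q=q_\infty=\bigwedge q_n$. By the construction and the inequality $f_n\le2^df_{n-1}$,
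\begin{equation}\label{cuc}
\begin{gathered}
q_{n-1}f_nq_{n-1}\le2^d\lambda,\qquad qfq\le\lambda,\qquad p_nf_nq_n=0,\\
\lambda\sum_n\varphi(p_n)\le\sum_n\varphi(p_nf)\le\|f\|_1 .
\end{gathered}
\end{equation}
The decomposition of Cadilhac, Conde-Alonso and Parcet \cite{CCP} is $f=g+b$, where
$$g=qfq+\sum_np_nf_np_n,\qquad b=\sum_nb_n,\qquad b_n=q_{n-1}fq_{n-1}-q_nfq_n-p_nf_np_n .$$
We have $0\le g\le2^d\lambda$, $\|g\|_1=\|f\|_1$, $\mathsf E_nb_n=0$ and $q_ibq_i=\sum_{n>i}b_n$. The projection $\zeta=(\bigvee_Q\chi_{7Q}\otimes p_Q)^\perp$ satisfies
\begin{equation}\label{zeta}
\varphi(\zeta^\perp)\le7^d\lambda^{-1}\|f\|_1,\qquad\zeta(x)\le q_i(y)\quad\text{if }|x-y|<3\cdot2^{-i}.
\end{equation}

\section{Proof of Theorem \ref{main}: two estimates by level sets}

We keep the notation of Section \ref{sec:CZ}. For $i\in\Z$ and real $v\in L_1(\R^d)$, put
$$\Phi_i(v)=\sum_{n>i}\int\Big(\frac1{|Q_{y,n}|}\int_{Q_{y,n}}|v(y)-v(z)|\,dz\Big)\,\tau\big(p_n(y)(f(y)+\lambda)\big)\,dy .$$
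Lemma \ref{kernel}, Fubini's theorem and \eqref{cuc} give
\begin{equation}\label{budget}
\sum_{i\in\Z}\int\Phi_i(k_i(x,\cdot))\,dx\lc\|f\|_1 .
\end{equation}

\begin{prop}\label{level}
Let $i\in\Z$, and let $v,v'$ range over the real functions in $L_1(\R^d)$.
\begin{itemize}
\item[(i)] We have $\big\|\int v\,q_ibq_i\big\|_{L_1(\M)}\lc\Phi_i(v)$.
\item[(ii)] There is a continuous map $v\mapsto F_i(v)\in L_1(\M)_+$ with $\tau(F_i(v))\lc\Phi_i(v)$ such that
$$\int|v-v'|\,q_ifq_i\le C_d\lambda\|v-v'\|_1+F_i(v)+F_i(v').$$
\end{itemize}
\end{prop}

The point of (ii) is that $F_i(v)$ does not depend on $v'$. For $s\ne0$ let $A_s(v)=\{v/s>1\}$. Then
$$v=\int_\R\operatorname{sgn}(s)\chi_{A_s(v)}\,ds,\qquad|v(y)-v'(z)|=\int_\R|\chi_{A_s(v)}(y)-\chi_{A_s(v')}(z)|\,ds .$$
Hence $\Phi_i(v)=\int\Phi_i(\chi_{A_s(v)})\,ds$. It is therefore enough to prove the proposition for indicators of sets of finite measure, with $F_i$ Lipschitz for the $L_1$-distance, and then to put $F_i(v)=\int F_i(\chi_{A_s(v)})\,ds$. For an indicator,
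$$\Phi_i(\chi_A)=\sum_{n>i}\int|\chi_A-\mathsf E_n\chi_A|\,\tau(p_n(f+\lambda)).$$

Both proofs use the following form of Doob's upcrossing argument. Let $B$ have finite measure, and let $(\gamma_l)_{l\ge l_0}$ be the martingale of $\chi_B$ in some filtration. Its \emph{rounding} is the adapted sequence given by $\sigma_{l_0-1}=0$ and
$$\sigma_l=1\ \text{ if }\gamma_l\ge\tfrac34,\qquad\sigma_l=0\ \text{ if }\gamma_l\le\tfrac14,\qquad\sigma_l=\sigma_{l-1}\ \text{ otherwise}.$$
Let $u_1<u_2<\cdots$ be the times at which $\sigma_l\ne\sigma_{l-1}$. We put $u_\nu=\infty$ if there are fewer than $\nu$ such times.

\begin{lem}\label{round}
We have
$$|\chi_B-\sigma_l|\le4|\chi_B-\gamma_l|,\quad|\gamma_l-\sigma_l|\le4\gamma_l(1-\gamma_l),\quad|\{u_\nu<\infty\}|\le4\cdot3^{-\nu}|B| .$$
\end{lem}

\begin{proof}
The first two bounds follow from $|\gamma_l-\sigma_l|<3/4$. Let $E_\nu=\{u_\nu<\infty\}$. The set $B$ fills at least $3/4$ of $E_\nu$ for odd $\nu$, and its complement does so for even $\nu$. Since $E_{\nu+1}\subset E_\nu$, we get $\frac34|E_1|\le|B|$ and $\frac34|E_{\nu+1}|\le\frac14|E_\nu|$.
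\end{proof}

\subsection{Estimate for one set}

\begin{proof}[Proof of Proposition \ref{level} (i)]
Let $(\sigma_n)$ be the rounding of $(\mathsf E_n\chi_A)_{n>i}$, and set $u_0=i+1$. Since $\mathsf E_nb_n=0$,
$$\int_Aq_ibq_i=\sum_{n>i}\int(\chi_A-\sigma_n)b_n .$$
The terms $p_nf_np_n\le2^d\lambda p_n$ contribute $O(\Phi_i(\chi_A))$ to the norm, by Lemma \ref{round}. The other terms telescope on each run $u_\nu\le n<u_{\nu+1}$, $\nu\ge0$, because $\epsilon=\chi_A-\sigma_n$ does not depend on $n$ there. On an infinite run, $\epsilon=0$ a.e. by martingale convergence. The set $\{u_{\nu+1}<\infty\}$ is a disjoint union of cubes $Q$, where $Q$ has side $2^{-n}$ and $u_{\nu+1}=n$ on $Q$. On such a cube the projections $U=q_{n-1}$ and $P=q_{u_\nu-1}-q_{n-1}$ are constant, and the run contributes
$$\int_Q\epsilon\,(PfP+PfU+UfP).$$
We estimate the off-diagonal terms by Cadilhac's Cauchy--Schwarz argument, as in \cite{CCP,HLX}. By \eqref{CS} and \eqref{cuc},
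$$\Big\|\int_Q\epsilon PfU\Big\|_1\le\tau(P)^{1/2}\Big(\int_Q|\epsilon|\,\tau(Pf)\Big)^{1/2}(2^d\lambda|Q|)^{1/2}.$$
The rounding changes on $Q$ at time $n$, so $\int_Q|\epsilon|\ge\frac34|Q|$. The contribution of the run on $Q$ therefore has norm $\lc\int_Q|\epsilon|\,\tau(P(f+\lambda))$. The sum of these bounds over $Q$ and $\nu$ is
$$\sum_{n>i}\int|\chi_A-\sigma_n|\,\tau(p_n(f+\lambda))\le4\Phi_i(\chi_A).\qedhere$$
\end{proof}

\subsection{Estimate for a pair of sets}
We first group the $p_n$ into blocks that do not depend on the sets. For $s>0$ consider the stopping time
$$t(s)=\inf\{n>i:\tau(q_i-q_n)>s\}.$$
Let $\mathsf E_{t(s)}$ be its conditional expectation. It equals $\mathsf E_n$ on $\{t(s)=n\}$ and is the identity on $\{t(s)=\infty\}$. For $l\in\Z$ put
$$t_l=t(2^l),\qquad\E_l=\mathsf E_{t_l},\qquad U_l=q_{t_l-1}.$$
The functions $\tau(q_i-q_n)$ take finitely many values in all, so there are $l_0<l_1$ with $U_{l_0}=q_i$ and $t_{l_1}\equiv\infty$. From now on $l$ and $m$ lie in $[l_0,l_1]$. Put $P_{l_1}=q$, and for $l<l_1$ put $P_l=U_l-U_{l+1}=\sum_{t_l\le n<t_{l+1}}p_n$. Then $\sum_lP_l=q_i$. The projections $U_l$ and $P_m$, $m<l$, are $\mathcal F_{t_l}$-measurable. Moreover,
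\begin{equation}\label{blocks}
U_l\E_l(f)U_l\le2^d\lambda,\qquad\text{and for }l<l_1,\quad\tau(P_l)\le2^{l+1},\quad\E_l\tau(P_lf)\lc\lambda2^l .
\end{equation}
For the last bound, note that $\{t_l\le n<t_{l+1}\}\in\mathcal F_n$. On this set, $\tau(p_nf)$ may be replaced under $\E_l$ by $\tau(p_nf_n)\le2^d\lambda\tau(p_n)$.

The next lemma says that these blocks are almost orthogonal for adapted scalar coefficients.

\begin{lem}\label{diag}
There are bounded functions $G_l:\R^d\to L_1(\M)_+$, $l<l_1$, with $\E_l\tau(G_l)\lc\lambda2^l$ and the following property. If $\rho_l$ is bounded, real and $\mathcal F_{t_l}$-measurable, $\rho_{l_1}=0$, and $R=\sum_l\rho_lP_l$, then
$$\int RfR\le\sum_{l<l_1}\int\rho_l^2\,G_l .$$
\end{lem}

\begin{proof}
Write $\rho_m\rho_l=\rho_m^2+\rho_m(\rho_l-\rho_m)$ for $m<l$, and sum by parts. This gives
$$RfR=\sum_{l<l_1}\rho_l^2(U_lfU_l-U_{l+1}fU_{l+1})+\sum_{m<l}\rho_m(\rho_l-\rho_{l-1})(P_mfU_l+U_lfP_m).$$
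The function $\rho_l^2\chi_{\{t_l\le n<t_{l+1}\}}$ is $\mathcal F_n$-measurable and $\mathsf E_nb_n=0$. Hence
$$\int RfR=\sum_{l<l_1}\int\rho_l^2\sum_{t_l\le n<t_{l+1}}p_nf_np_n+\sum_{m<l}\int\rho_m(\rho_l-\rho_{l-1})X_{ml},$$
where $X_{ml}=P_m\E_l(f)U_l+U_l\E_l(f)P_m$. Define scalar functions $\theta_{ml}\ge0$ by $\lambda2^l\theta_{ml}^2=\E_l\tau(P_mf)$. By \eqref{blocks}, we have pointwise
$$\tau|X_{ml}|\le2\tau(P_m)^{1/2}\big(2^d\lambda\,\E_l\tau(P_mf)\big)^{1/2}\lc2^{-(l-m)/2}\lambda2^l\theta_{ml}.$$
Put $Y_{ml}=\theta_{ml}|X_{ml}|$ and $Z_{ml}=\theta_{ml}^{-1}|X_{ml}|$, with $Z_{ml}=0$ where $\theta_{ml}=0$. Then
$$\rho_m(\rho_l-\rho_{l-1})X_{ml}\le\rho_m^2Y_{ml}+(\rho_l^2+\rho_{l-1}^2)Z_{ml},$$
$$\tau(Y_{ml})\lc2^{-(l-m)/2}\E_l\tau(P_mf),\qquad\tau(Z_{ml})\lc2^{-(l-m)/2}\lambda2^l .$$
In view of \eqref{blocks}, we may take
$$G_l=\sum_{t_l\le n<t_{l+1}}p_nf_np_n+\sum_{m>l}Y_{lm}+\sum_{m<l}Z_{ml}+\sum_{m\le l}Z_{m,l+1}.\qedhere$$
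\end{proof}

\begin{proof}[Proof of Proposition \ref{level} (ii)]
For a set $A$ of finite measure, put
$$V_l(A)=\E_l\chi_A\,(1-\E_l\chi_A),\qquad\Gamma_A=\sum_{l<l_1}(\chi_A-\E_l\chi_A)P_l,$$
and define
$$F_i(\chi_A)=6\int\Gamma_Af\Gamma_A+48\sum_{l<l_1}\int V_l(A)G_l .$$
This is a Lipschitz function of $\chi_A\in L_1(\R^d)$, with a constant depending on $f$ and $\lambda$.

\emph{The operator inequality.} Given $A$ and $A'$, let $B=A\setminus A'$ and $B'=A'\setminus A$. Let $(\sigma_l)$ be the rounding of $(\E_l\chi_B)$, and put
$$R_B=\sum_l(\E_l\chi_B-\sigma_l)P_l,\qquad\Sigma_B=\sum_l\sigma_lP_l .$$
Define $R_{B'}$ and $\Sigma_{B'}$ in the same way. Since $\chi_A-\chi_{A'}=\chi_B-\chi_{B'}$ and $\E_{l_1}$ is the identity,
$$(\chi_A-\chi_{A'})q_i=\Gamma_A-\Gamma_{A'}+R_B-R_{B'}+\Sigma_B-\Sigma_{B'} .$$
Therefore $\int_{A\triangle A'}q_ifq_i\le6\sum_X\int XfX$, where $X$ runs over these six terms.

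On a stopping cube of $t_l$, the number $2V_l(B)$ is the probability that $B$ separates two independent uniform points of the cube. Off these cubes it is zero. Hence $V_l(B)\le V_l(A)+V_l(A')$, and Lemmas \ref{round} and \ref{diag} give
$$\int R_BfR_B\le4\sum_{l<l_1}\int(V_l(A)+V_l(A'))G_l .$$
Summation by parts shows that $\Sigma_B=\sum_{\nu\ge1}(-1)^{\nu-1}\chi_{\{u_\nu<\infty\}}U_{u_\nu}$. By \eqref{blocks} and Lemma \ref{round},
$$\int_{\{u_\nu<\infty\}}U_{u_\nu}fU_{u_\nu}=\sum_l\int_{\{u_\nu=l\}}U_l\E_l(f)U_l\lc3^{-\nu}\lambda|B| .$$
The triangle inequality for the seminorm $X\mapsto\|\int X^*fX\|_\infty^{1/2}$ gives $\int\Sigma_Bf\Sigma_B\lc\lambda|B|$. The same bounds hold for $B'$, and the inequality in (ii) follows.

\emph{The trace bound.} Let $\gamma_l=\E_l\chi_A$. For $s\le2^l$ we have
$$\int V_l(A)=\|\chi_A-\gamma_l\|_2^2\le\|\chi_A-\mathsf E_{t(s)}\chi_A\|_2^2 .$$
At each point, the set of $s$ with $t(s)=n$ has length $\tau(p_n)$. Integrating over $2^{l-1}<s\le2^l$ and summing in $l$, we obtain
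\begin{equation}\label{var}
\lambda\sum_l2^{l-1}\int V_l(A)\le\lambda\sum_{n>i}\int|\chi_A-\mathsf E_n\chi_A|^2\,\tau(p_n)\le\Phi_i(\chi_A).
\end{equation}
This bounds the trace of the second term of $F_i(\chi_A)$. For the first term,
$$\tau\int\Gamma_Af\Gamma_A\le\sum_{l<l_1}\sum_n\int_{\{t_l\le n<t_{l+1}\}}\big(|\chi_A-\mathsf E_n\chi_A|+|\mathsf E_n\chi_A-\gamma_l|\big)\,\tau(p_nf).$$
The first summand contributes at most $\Phi_i(\chi_A)$. The second is $\mathcal F_n$-measurable on the domain of integration, so there we can replace $\tau(p_nf)$ by its upper bound $2^d\lambda\tau(p_n)$ after conditioning. By Jensen's inequality it contributes at most
$$2^d\lambda\sum_{l<l_1}\int|\chi_A-\gamma_l|\,\tau(P_l)\lc\lambda\sum_l2^l\int V_l(A),$$
and \eqref{var} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}: domination by positive operators}

For $\ep>0$, let $j=j(\ep)$ be the integer with $2^{1-j}\le\ep<2^{2-j}$. Define positive maps
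\begin{align*}
J_jh(x)&=\int\big(|k_{j-2}(x,y)|+|k_{j-1}(x,y)|\big)h(y)\,dy,\\
O_jh(x)&=\frac1{|B(x,2^{-j})|}\int_{B(x,2^{-j})}\sum_{i\le j}\int|k_i(x,y)-k_i(x',y)|\,h(y)\,dy\,dx',\\
\Pi_j&=\mathrm{id}+M_{2^{2-j}}+J_j+O_j .
\end{align*}
By Section \ref{sec:kernel}, the $\Pi_j$ are uniformly bounded on $\N$, and each is continuous from $L_1(\N)$ to the locally integrable functions.

\subsection{A Cotlar inequality under the H\"ormander condition}

\begin{prop}\label{Pi}
The sequence $(\Pi_j)_{j\in\Z}$ is of weak type $(1,1)$, with a constant depending only on $d$.
\end{prop}

\begin{proof}
Let $f\in\D_+$ and $\lambda>0$, and put $F(x)=\sum_iF_i(k_i(x,\cdot))$. By \eqref{budget}, $\|F\|_1\lc\|f\|_1$. The term with index $i$ in $J_jf(x)$ or $O_jf(x)$ involves only points $y$ with $|x-y|<3\cdot2^{-i}$. After compression by $\zeta(x)$, we may thus replace $f$ in that term by $q_ifq_i$, by \eqref{zeta}. Apply Proposition \ref{level} (ii) with $v=k_i(x,\cdot)$, and with $v'=0$ or $v'=k_i(x',\cdot)$. Lemma \ref{kernel} bounds the sum of the norms $\|v-v'\|_1$. We obtain
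$$\zeta(J_jf+O_jf)\zeta\lc\zeta(\lambda+F+M_{2^{-j}}F)\zeta .$$
Mei's theorem and Chebyshev's inequality, applied to $f$ and $F$, now give $e\le\zeta$ with $\varphi(e^\perp)\lc\|f\|_1/\lambda$ and $e(\Pi_jf)e\lc\lambda$ for all $j$.

A general $f\in L_1(\N)_+$ is the sum of a rapidly convergent series of differences of elements of $\D_+$. Taking moduli, we get $f\le\sum_{n\ge1}h_n$ with $h_n\in\D_+$ and $\|h_n\|_1\lc4^{-n}\|f\|_1$. Treat $h_n$ at height $2^{-n}\lambda$ and intersect the projections. Linearity gives the result for all $f$.
\end{proof}

\begin{lem}\label{cotlar}
For $f\in L_1(\N)\cap\N$ and $j=j(\ep)$,
\begin{align}
|T_\ep f-M_{2^{-j}}Tf|^2&\lc\Pi_j(|f|^2),\label{cot1}\\
|T_\ep f|^2&\lc\Pi_j(|Tf|^2+|f|^2).\label{cot2}
\end{align}
\end{lem}

\begin{proof}
Fix $x$, and let $B=B(x,2^{-j})$ and $f'=f\chi_{B(x,\ep)}$. The kernel representation of $T(f-f')$ on $B$ is valid by approximation in $L_1\cap L_2$. It shows that, for a.e. $x$, the difference $T_\ep f(x)-M_{2^{-j}}Tf(x)$ equals
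$$-\frac1{|B|}\int_BTf'+\frac1{|B|}\int_B\int_{|x-y|>\ep}(k(x,y)-k(x',y))f(y)\,dy\,dx' .$$
Since $\|(Tf')c\|_2\le\|f'c\|_2$ for all $c\in\M$, we have $\int|Tf'|^2\le\int|f'|^2$ as operators. By \eqref{CS}, the squared modulus of the first term is $\lc M_{2^{2-j}}(|f|^2)(x)$. In the second term only the $k_i$ with $i\le j$ occur. By \eqref{CS} and Lemma \ref{kernel}, its squared modulus is $\lc O_j(|f|^2)(x)$. This proves \eqref{cot1}, and \eqref{cot2} follows from $|M_rTf|^2\le M_r(|Tf|^2)$.
\end{proof}

\subsection{Estimate for the bad function}

\begin{prop}\label{bad}
Let $0\le f\in L_1(\N)\cap\N$ and $\lambda>0$. There are a projection $\zeta$, a selfadjoint $g\in L_1(\N)\cap\N$ and $h\in L_1(\N)_+$ such that
$$\lambda\varphi(\zeta^\perp)+\lambda^{-1}\|g\|_2^2+\|h\|_1+\|\zeta T(f-g)\zeta\|_1\lc\|f\|_1$$
and $\pm\zeta T_\ep(f-g)\zeta\le\zeta(\Pi_{j(\ep)}h)\zeta$ for all $\ep>0$.
\end{prop}

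\begin{proof}
We may assume that $f\in\D_+$, since a sufficiently small error in $L_1\cap L_2$ can be added to $g$. Take $g$, $b$ and $\zeta$ from Section \ref{sec:CZ}, and put
$$y_i(x)=\int k_i(x,y)(q_ibq_i)(y)\,dy,\qquad F=\sum_i|y_i| .$$
By Proposition \ref{level} (i) and \eqref{budget}, $\|F\|_1\lc\|f\|_1$. Truncation at $\ep$ leaves $k_i$ unchanged for $i\le j-3$ and removes it for $i\ge j$. Using \eqref{zeta} for $i\le j-3$, and $f,g\ge0$ for the two remaining indices, we get
\begin{equation}\label{badest}
\pm\zeta(T_\ep b)\zeta\le\zeta\big(F+J_j(f+g)\big)\zeta .
\end{equation}
So $h=F+f+g$ has the required property.

Finally, $b$ is a finite sum of the simple functions $b_n\chi_Q$, with $Q$ of side $2^{-n}$. For $x\in7Q$, compression by $\zeta(x)$ annihilates every value of $b_n\chi_Q$. For $x\notin7Q$, the kernel representation applies. Hence $\zeta(Tb)\zeta=\sum_i\zeta y_i\zeta$, which has $L_1$-norm at most $\|F\|_1$.
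\end{proof}

By Proposition \ref{bad} and Chebyshev's inequality, $T$ maps $L_1(\N)$ to $L_{1,\infty}(\N)$, and so does its transpose. The Marcinkiewicz theorem for a single operator and duality give
\begin{equation}\label{Lp}
\|Tf\|_p\lc p\,\|f\|_p,\qquad2\le p<\infty .
\end{equation}

\begin{rk}
The criterion \cite[Theorem 1.1]{HLX} asks for regularity in the second variable only. Suppose that $|k(x,y)|\lc|x-y|^{-d}$, that only the first half of \eqref{hor} holds, and that $(T_\ep)$ is of strong type $(p_0,p_0)$ for some $1<p_0<\infty$. The proof of \eqref{badest} still applies, and $J_j\lc M_{2^{3-j}}$ on positive functions. Also $\|g\|_{p_0}^{p_0}\le(2^d\lambda)^{p_0-1}\|f\|_1$. So \eqref{weak} holds under these hypotheses too, which recovers that criterion. We do not claim Theorem \ref{main} under such one-sided regularity.
\end{rk}

\section{Proof of Theorem \ref{main}: construction of the majorant}

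\subsection{Bounded integrable functions}
The next proposition produces one majorant that satisfies many weak type bounds at once.

\begin{prop}\label{piece}
Let $m,\beta>0$, $0\le f\le\beta$ and $\|f\|_1\le m$. Let $(t_\nu,\alpha_\nu)$ be countably many pairs of positive numbers with $\sum_\nu m/(t_\nu\alpha_\nu)\le1$. Then $(T_\ep f)_{\ep>0}$ has a majorant $a'+a''$, where $a',a''\ge0$ and, for all $\nu$ and $t$,
$$\|a'\|_\infty\lc\beta,\qquad\mu_{t_\nu}(a')\lc\alpha_\nu,\qquad\frac{K_{a''}(t)}t\lc\int_t^\infty\min(m,\beta u)\frac{du}{u^2}.$$
\end{prop}

\begin{proof}
Let $s=m/\beta$. For $n\ge0$ put
$$\lambda_n=2^{-n}\beta,\qquad\frac1{\omega_n}=\frac1\beta+\sum_{\nu:\,t_\nu\le2^{n+1}s}\frac1{\alpha_\nu},\qquad c_n=\frac{\lambda_n}{\omega_n}.$$
The sequence $(\omega_n)$ is nonincreasing, and $\sum_nc_n\le2+4\sum_\nu m/(t_\nu\alpha_\nu)\le6$.

\emph{Step 1: the projections.} Apply Proposition \ref{bad} at height $C\lambda_n$ to obtain $\zeta_n$, $g_n$ and $h_n$. Here $C=C_d$ is so large that $\varphi(\zeta_n^\perp)\le2^{n-2}s$. Set
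$$\tilde h_n=h_n+\lambda_n^{-1}(|Tg_n|^2+g_n^2),\qquad\tilde h=\beta^{-1}(|Tf|^2+f^2)+\sum_{n\ge0}c_n\tilde h_n .$$
All these functions have $L_1$-norm $\lc m$. Proposition \ref{Pi} gives $e_n'\le\zeta_n$ with $\varphi(1-e_n')\le2^{n-1}s$ and $e_n'\Pi_j(\tilde h+\tilde h_n)e_n'\lc\lambda_n$ for all $j$. The projections $e_n=e_0'\wedge\dots\wedge e_n'$ decrease, and
\begin{equation}\label{en}
\varphi(e_n^\perp)\le2^ns,\qquad e_n\Pi_j(\tilde h+\tilde h_n)e_n\lc\lambda_n .
\end{equation}

Fix $\ep$, and write $j=j(\ep)$, $x=T_\ep f$ and $x_n=e_nxe_n$. If $\pm y\le z$ with $z$ bounded, then $y^2\le\|z\|_\infty z$. We apply this to $y=e_nT_\ep(f-g_n)e_n$ and $z=e_n(\Pi_jh_n)e_n$, and we apply \eqref{cot2} to $g_n$. This gives
\begin{equation}\label{xn}
x_n^2\lc\lambda_n\,e_n(\Pi_j\tilde h_n)e_n\lc\lambda_n^2 .
\end{equation}

\emph{Step 2: the operator $a'$.} Put $\pi_n=e_n-e_{n+1}$. Since $\|x_n\|_\infty\to0$, telescoping gives
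$$x-e_0^\perp xe_0^\perp=e_0^\perp xe_0+e_0xe_0^\perp+\sum_{n\ge0}(\pi_nx_n+x_n\pi_n-\pi_nx_n\pi_n).$$
For a projection $\pi$ and $\omega>0$ we have $\pm(\pi y+y^*\pi)\le\omega\pi+\omega^{-1}y^*y$. Also $\|x_n\|_\infty\lc\lambda_n\le6\omega_n$. Therefore
$$\pm(x-e_0^\perp xe_0^\perp)\lc\beta e_0^\perp+\sum_n\omega_n\pi_n+Z,\qquad Z=\beta^{-1}e_0x^2e_0+\sum_n\omega_n^{-1}x_n^2 .$$
The square function $Z=e_0Ze_0$ is positive. For $l\ge0$, estimates \eqref{cot2}, \eqref{xn} and \eqref{en} give
$$e_lZe_l\lc e_l(\Pi_j\tilde h)e_l+\sum_{n>l}c_n\lambda_n\lc\lambda_l .$$
In particular, $Z$ is bounded and vanishes on the range of $\bigwedge e_l$. We can now use the diagonal majorization of \cite{CR}: for every vector $\eta$,
$$\|Z^{1/2}\eta\|\lc\sum_l\lambda_l^{1/2}\|\pi_l\eta\|\le\Big(\sum_lc_l\Big)^{1/2}\Big(\sum_l\omega_l\|\pi_l\eta\|^2\Big)^{1/2}.$$
Thus $Z\lc\sum_l\omega_l\pi_l$. Consequently $\pm(x-e_0^\perp xe_0^\perp)\le a'$, where
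$$a'=C_d\Big(\beta e_0^\perp+\sum_n\omega_n\pi_n\Big)$$
does not depend on $\ep$. Clearly $\|a'\|_\infty\lc\beta$. If $t_\nu<s$, then $\alpha_\nu\ge m/t_\nu>\beta$, so $\mu_{t_\nu}(a')\lc\alpha_\nu$. If $2^ns\le t_\nu<2^{n+1}s$ with $n\ge0$, then $\mu_{t_\nu}(a')\le\|a'e_n\|_\infty\lc\omega_n\le\alpha_\nu$.

\emph{Step 3: the operator $a''$.} By \eqref{cot1}, $\pm x\le M_{2^{-j}}(|Tf|)+C\beta$. By \eqref{Lp}, $\|Tf\|_p\lc p\beta s^{1/p}$. Chebyshev's inequality then gives $\kappa\lc\beta$ such that the projections $r_p=\chi_{(p\kappa,\infty)}(|Tf|)$ satisfy $\varphi(r_p)\le4^{-p}s$ for all integers $p\ge2$. Note that $|Tf|\le\kappa(2+\sum_{p\ge2}r_p)$.

By Mei's theorem there is $z_p$ with $M_rr_p\le z_p$ for all $r$ and $\|z_p\|_2\lc2^{-p}s^{1/2}$. Since $0\le M_rr_p\le1$ and $u\mapsto u/(1+u)$ is operator monotone, we also have $M_rr_p\le2z_p(1+z_p)^{-1}$. Thus $\pm x\lc\beta z$, where $z=1+\sum_pz_p(1+z_p)^{-1}$ satisfies
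$$K_z(t)\lc t+\sum_{p\ge2}\min\big(t,2^{-p}(st)^{1/2}\big)\lc t\big(1+\log(s/t)\big),\qquad0<t\le s .$$
Take $a''=C_d\beta\,e_0^\perp ze_0^\perp$, so that $\pm e_0^\perp xe_0^\perp\le a''$. Its support has trace at most $s$. Hence $K_{a''}(t)\lc\beta t(1+\log(s/t))$ for $t\le s$, and $K_{a''}(t)\lc m$ for $t\ge s$. This is the required bound.
\end{proof}

\subsection{Summation of the pieces}

\begin{proof}[Proof of Theorem \ref{main}]
Replacing $f$ by $(\operatorname{Re}f)_\pm$ or $(\operatorname{Im}f)_\pm$ does not increase $K_f$. So we assume that $f\ge0$ and $f\ne0$.

The function $\lambda\mapsto\|(f-\lambda)_+\|_1$ is finite and continuous on $(0,\infty)$, and it tends to $0$ at infinity. For $i\in\Z$, let $\lambda_i$ be the least $\lambda\ge0$ at which it is at most $2^i$. Its value there is $\min(2^i,\|f\|_1)$, and $\lambda_i\to0$ as $i\to\infty$. Put
$$f^{(i)}=(f-\lambda_{i+1})_+-(f-\lambda_i)_+,\qquad\beta_i=\lambda_i-\lambda_{i+1}.$$
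Then $0\le f^{(i)}\le\beta_i$ and $\|f^{(i)}\|_1\le2^i$. If $2^i\ge K_f(t)$, then $\lambda_i\le\mu_t(f)\le K_f(t)/t$. Consequently
\begin{equation}\label{div}
\sum_{i:\,2^i\ge K_f(t)}\beta_i\le\frac{K_f(t)}t,\qquad\sum_i\min(2^i,\beta_it)\le3K_f(t).
\end{equation}
In particular, $\sum_if^{(i)}$ converges to $f$ in $\Lambda_{\log}(\N)$. It also converges in $L_1(\N)$ if $f\in L_1(\N)$.

For $l\in\Z$ let
$$w_l=w(2^l),\qquad W_l=\sum_{n\ge l}\frac1{2^{n+1}w_n}.$$
By \eqref{C2}, $W_l\le1/K_f(2^l)$. Call $(i,l)$ \emph{admissible} if $2^iW_l\le1$, and in that case put
$$\delta_{il}=(2^iW_l)^{1/4},\qquad t_{il}=2^{l-5}\delta_{il},\qquad\alpha_{il}=2^7\delta_{il}w_l .$$
Summing over admissible pairs, we have $\sum_i\delta_{il}\le7$ for each $l$. For each $i$ we have
$$\sum_l\frac{2^i}{t_{il}\alpha_{il}}=\frac12\sum_l\frac{2^iW_l-2^iW_{l+1}}{(2^iW_l)^{1/2}}\le\frac12\int_0^1\frac{du}{\sqrt u}=1 .$$
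So Proposition \ref{piece} applies to each nonzero $f^{(i)}$, with $m=2^i$, $\beta=\beta_i$ and the pairs $(t_{il},\alpha_{il})_l$. Call the resulting majorant $a_i'+a_i''$.

Fix $l$. We have $\sum_it_{il}\le2^{l-2}$, and $2^i>K_f(2^l)$ whenever $(i,l)$ is not admissible. For such $i$ we use the bound on $\|a_i'\|_\infty$. By \eqref{div} and \eqref{C1},
\begin{align*}
\mu_{2^{l-2}}\Big(\sum_ia_i'\Big)&\lc\sum_{i:\,2^iW_l\le1}\alpha_{il}+\sum_{i:\,2^iW_l>1}\beta_i\lc w_l+2^{-l}K_f(2^l)\lc w_l,\\
\mu_{2^{l-2}}\Big(\sum_ia_i''\Big)&\lc\sum_i\int_{2^{l-2}}^\infty\min(2^i,\beta_iu)\frac{du}{u^2}\le3S_f(2^{l-2})\le12S_f(2^l)\lc w_l .
\end{align*}
These estimates hold first for finite sets of indices $i$, with the sums on the right restricted to the same sets. The numerical series converge for every $l$, so $a=\sum_i(a_i'+a_i'')$ converges in measure. For $2^{l-1}\le t\le2^l$ we get $\mu_t(a)\lc w_l\le w(t)$.

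The operator $a$ is a majorant of every partial sum of $\sum_iT_\ep f^{(i)}$. If $f\in L_1(\N)$, these sums converge to $T_\ep f$ locally in $L_1$, and the theorem follows in this case. For any $f\ne0$, the function $w(t)=2S_f(1)\max(1,t^{-2})$ satisfies \eqref{C1} and \eqref{C2}. Hence $\mu_t(T_\ep f)\lc S_f(1)\max(1,t^{-2})$ on the dense subspace $L_1(\N)$ of $\Lambda_{\log}(\N)$. This gives the extension of $T_\ep$ announced in the introduction. For general $f$, the partial sums therefore converge to $T_\ep f$ in measure, and $a$ is again a majorant.
\end{proof}

\section{Proof of Theorem \ref{nec}: necessity of the conditions}

We transfer the standard example of matrix corners (compare \cite{JX2,HR}) to the Hilbert transform by means of lacunary frequencies. Here and in the next section, $i$ is the imaginary unit. The multiplier of $iH_\ep$ is $\operatorname{sgn}(\xi)\frac2\pi\int_{\ep|\xi|}^\infty\frac{\sin u}u\,du$. Fix $N$ and put
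$$\xi_l=R^{2l}\quad(1\le l\le N),\qquad\ep_n=R^{-2n-1}\quad(0\le n\le N).$$
For $\psi\in L_2(\R)$ write $\psi_\xi(x)=e^{i\xi x}\psi(x)$. If $\xi_l\le\xi\le2\xi_l$, dominated convergence on the Fourier side gives
\begin{equation}\label{freq}
iH_{\ep_n}\psi_\xi-\chi_{\{l\le n\}}\psi_\xi\longrightarrow0\qquad(R\to\infty)
\end{equation}
in $L_2(\R)$. The convergence is uniform if $\widehat\psi\in L_1(\R)$.

\begin{proof}[Proof of Theorem \ref{nec}]
Let $m_L=\min(m,L)\chi_{(0,L)}$, and first take $f(y)=m_L(-y)e_{11}$. For $x>\ep$ we have $H_\ep f(x)\ge(2\pi)^{-1}S_{m_L}(x)e_{11}$. Every majorant therefore satisfies $\mu(a)\ge(2\pi)^{-1}S_{m_L}$. Letting $L\to\infty$ gives the first inequality.

For the second, fix $t,L,\delta>0$ and $N\ge L/\delta$, and put $\psi=m_L\chi_{(0,t)}$. Let $v_n\in\mathbb C^N$ be the sum of the first $n$ basis vectors, and let $\Theta(x)=\operatorname{diag}(e^{i\xi_lx})$. The function
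$$f=N^{-1}\psi\,\Theta v_Nv_N^*\Theta$$
satisfies $\mu(f)\le m$, and its entries are $N^{-1}\psi_{\xi_l+\xi_{l'}}$. By \eqref{freq}, for large $R$ there is $E\subset(0,t)$ with $|E|\ge t-\delta$ on which
$$\|iH_{\ep_n}f-N^{-1}\psi\,\Theta v_nv_n^*\Theta\|\le\delta,\qquad1\le n\le N .$$
Let $a$ be a majorant with $\mu(a)\le w$. After compression we may assume that it is $M_N$-valued. Testing on the pairs of vectors $\Theta^*\eta$, $\Theta\eta$, we find that on $E$
$$N^{-1}\psi\,v_nv_n^*\le z:=\tfrac12(\Theta a\Theta^*+\Theta^*a\Theta)+\delta .$$
Thus $\psi\langle z^{-1}v_n,v_n\rangle\le N$, and so $\psi\operatorname{Tr}(z^{-1}\sum_nv_nv_n^*)\le N^2$.

The matrix $\sum_nv_nv_n^*$ is $(\min(l,l'))_{l,l'}$ with the order of the basis reversed. Its eigenvalues are $\big(2\sin\frac{(2l-1)\pi}{4N+2}\big)^{-2}\ge N^2/(\pi l)^2$. Let $z_1\ge\dots\ge z_N$ be the eigenvalues of $z(x)$, and let $n_x(\lambda)$ be the number of those exceeding $\lambda$. The rearrangement inequality for traces gives, for a.e. $x\in E$,
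$$\pi^2\ge\psi(x)\sum_{l=1}^N\frac1{l(l+1)z_l}=\psi(x)\int_0^\infty\Big(\frac1{1+n_x(\lambda)}-\frac1{1+N}\Big)\frac{d\lambda}{\lambda^2}.$$
Since $\psi\le L\le\delta N$, it follows that
\begin{equation}\label{fiber}
\psi(x)\int_{2\delta}^\infty\frac{d\lambda}{\lambda^2(1+n_x(\lambda))}\le11 .
\end{equation}
Let $D(\lambda)=|\{w>\lambda\}|$. For $\lambda\ge2\delta$ we have $\int_En_x(\lambda)\,dx\le2D(\lambda/2)$. By Cauchy--Schwarz,
$$\frac{(\int_E\psi)^2}{t+2D(\lambda/2)}\le\int_E\frac{\psi(x)^2}{1+n_x(\lambda)}\,dx .$$
Integrating against $\lambda^{-2}d\lambda$ and using \eqref{fiber}, we obtain
$$\int_E\psi\cdot\int_{2\delta}^\infty\frac{d\lambda}{\lambda^2(t+2D(\lambda/2))}\le11 .$$
Let $\delta\to0$ and then $L\to\infty$. The result follows, because
$$\int_t^\infty\frac{ds}{s^2w(s)}=\int_0^\infty\frac{d\lambda}{\lambda^2\max(t,D(\lambda))}\le6\int_0^\infty\frac{d\lambda}{\lambda^2(t+2D(\lambda/2))}.\qedhere$$
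\end{proof}

\begin{proof}[Proof of Corollary \ref{L1}]
(i) We have $K_f\le\|f\|_1$ and $S_f(t)\le\|f\|_1/t$. Monotonicity of $w$ gives $I(w)\ge1/(tw(t))$. So Theorem \ref{main} applies to the function $I(w)\|f\|_1w$. To deduce \eqref{weak}, take $w(t)=\max(s/t^2,1/s)$, for which $I(w)=2$, with $s=2C_d\|f\|_1/\lambda$. Then $\mu_s(a)\le\lambda$, and $e=\chi_{[0,\lambda]}(a)$ satisfies \eqref{weak}.

(ii) If such a bound held, Theorem \ref{nec} with $m=t^{-1}\chi_{(0,t)}$ would give $I(w)\le66C$ on letting $t\to0$.
\end{proof}

\begin{rk}
The strong type inequalities are also special cases of Theorem \ref{main}. For $1<p<\infty$ and $\delta=1/(2p')$, take $w(t)=S_f(t)+\delta^{-1}\int_0^1u^{-\delta}\mu_{tu}(f)\,du$. For $s\ge t$ we have $w(s)\ge\delta^{-1}s^{\delta-1}t^{-\delta}K_f(t)$, which gives \eqref{C2}. Minkowski's inequality then yields a majorant with $\|a\|_p\lc(p+p'^2)\|f\|_p$.
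\end{rk}

\section{Proof of Theorem \ref{au}: almost uniform convergence}

\begin{proof}[Proof of Theorem \ref{au} (i)]
Let $2\le p<\infty$ and $f\in L_p(\N)$. By \eqref{Lp}, $h=|Tf|^2+|f|^2$ satisfies $\|h\|_{p/2}\lc p^2\|f\|_p^2$. By Proposition \ref{Pi} and its boundedness on $\N$, each $\Pi_j$ is continuous from $L_1(\N)+\N$ to the measure topology. So \eqref{cot2} extends to $f$ by density, and $|T_\ep f|^2\lc\Pi_{j(\ep)}h$.

For $p=2$, apply Proposition \ref{Pi} to $h$ at a height comparable to $\lambda^2$. For $p>2$, \cite[Theorem 3.1]{JX} gives $a\ge0$ with $|T_\ep f|^2\le a^2$ for all $\ep$ and $\|a\|_p\le C_{d,p}\|f\|_p$. This is the stated factorization.
\end{proof}

\begin{proof}[Proof of Theorem \ref{au} (ii)]
We use the usual Banach principle. Let $\mathcal C$ be the set of $f\in L_p(\N)$ for which there are projections $e$, with $\varphi(e^\perp)$ arbitrarily small, such that $\|(T_\ep f-T_{\ep'}f)e\|_\infty\to0$ as $\ep,\ep'\to0$. It is a linear subspace.

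It is also closed. Let $f$ lie in its closure and let $\delta>0$. By (i), we can choose $f_n\in\mathcal C$ and projections $e_n$ with $\varphi(e_n^\perp)\le2^{-n}\delta$ such that
$$\sup_\ep\|T_\ep(f-f_n)e_n\|_\infty\le1/n,\qquad\|(T_\ep f_n-T_{\ep'}f_n)e_n\|_\infty\to0 .$$
Then $e=\bigwedge_{n\ge1}e_n$ works for $f$, and $\varphi(e^\perp)\le\delta$.

Now let $\psi\in C_c^\infty(\R^d)$, and let $m\in\M$ have right support $r$ of finite trace. For $\ep,\ep'<1$ the functions $T_\ep\psi-T_{\ep'}\psi$ vanish outside a fixed ball. By Egorov's theorem they tend to $0$ uniformly off a set $E$ of arbitrarily small measure. (The relevant suprema are measurable, since $T_\ep\psi(x)$ is continuous in $\ep$.) Taking $e=1-\chi_E\otimes r$ shows that $\psi\otimes m\in\mathcal C$. Hence $\mathcal C=L_p(\N)$.

It follows that $T_\ep f$ is Cauchy in measure and has a limit. Since the unit ball of $\N$ is closed in measure, the convergence to that limit is almost uniform.
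\end{proof}

For martingales and ergodic averages, the failure of a.u. convergence below $p=2$ was discovered by Hong and Ricard \cite{HR}. For the Hilbert transform we use a sum of rows.

\begin{proof}[Proof of Theorem \ref{au} (iii)]
Let $\psi(x)=e^{-x^2}$. For $\nu\ge1$ put $N=2^\nu$, and let $(e_{ll'})$ be the matrix units of a unital copy of $M_N$ in $\M$. Define $\xi_l$ and $\ep_n$ as in Section 6, with a parameter $R=R_\nu$, and set
$$f_\nu=\nu\sum_{l=1}^N\psi_{\xi_l}\otimes e_{1l},\qquad\Delta_{\nu,n}=i(H_{\ep_n}-H_{\ep_{n-1}})\quad(1\le n\le N).$$
Then $\|f_\nu\|_p=\nu N^{1/2-1/p}\|\psi\|_p$. So $f=\sum_\nu f_\nu$ converges in $L_p(\N)$ for every $1\le p<2$.

We choose $R_\nu\ge\nu$ inductively, so large that for all $\nu'<\nu$ and all relevant $n,n'$,
$$\|\Delta_{\nu,n}f_\nu-\nu\psi_{\xi_n}\otimes e_{1n}\|_\infty\le1,\qquad\|\Delta_{\nu,n}f_{\nu'}\|_\infty+\|\Delta_{\nu',n'}f_\nu\|_\infty\le2^{-\nu}.$$
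This is possible by \eqref{freq} and two further consequences of the multiplier formula: $H_\ep\psi_\xi$ converges uniformly as $\ep\to0$ for fixed $\xi$, and it tends uniformly to $0$ as $\xi\to\infty$ for fixed $\ep$. It follows that $\|\Delta_{\nu,n}f-\nu\psi_{\xi_n}\otimes e_{1n}\|_\infty\le2$.

Let $e\ne0$ be a projection. Choose an interval $I$ of length $1$ with $c=\varphi(\chi_I\psi^2e)>0$. The operators $y_n=(\chi_I\psi_{\xi_n}\otimes e_{1n})e$ satisfy $\sum_n\|y_n\|_2^2=c$. Each has left support of trace at most $1/N$, so $\max_n\|y_n\|_\infty^2\ge c$. Therefore
$$\max_n\|(\Delta_{\nu,n}f)e\|_\infty\ge\nu\sqrt c-2 .$$
All the radii used at step $\nu$ are at most $1/\nu$, which completes the proof.
\end{proof}

\end{document}
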